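\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\def\t{{\cal T}}
\def\n{{\cal N}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\un{{\bf 1}}
\def\eps{\varepsilon}
\def\dimh{{\rm dim}_h\,}
\def\dimp{{\rm dim}_p\,}
\def\diml{\underline{\rm dim}\,}
\def\dimu{\overline{\rm dim}\,}
\def\kl{\underline{\kappa}}
\def\ku{\overline{\kappa}}
\def\proof{\noindent{\bf Proof.} }
\def\cq{\hfill$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\bf FRACTAL DIMENSIONS OF L\'EVY TREES\\ BY PERCOLATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duquesne and Le Gall on the Hausdorff,
packing and box counting dimensions of the part of a L\'evy tree that lies at a
prescribed set of heights. The lower bounds come from Bernoulli percolation on
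the level sets, at scales adapted to the branching mechanism. The survival of
this percolation is checked by a one-step induction, and no measure on the tree
or decomposition along an ancestral line is needed. The argument applies to
every compact critical or subcritical L\'evy tree. In particular it gives the
Hausdorff dimension when the lower index of the branching mechanism equals one,
a case that Duquesne and Le Gall left open.
\end{abstract}

\section{Introduction.}

The subject of this note is the dimension theorem for L\'evy trees, which is
Theorem 5.5 in the paper \cite{DLG05} of Duquesne and Le Gall. We give a proof
that is much lighter than the original one, and that also removes the
assumption made there on the lower index of the branching mechanism.

L\'evy trees describe the genealogy of continuous-state branching processes
\cite{LGLJ,DLG02}. Their law depends on a function
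$$\psi(\lambda)=\alpha\lambda+\beta\lambda^2
+\int_{(0,\infty)}(e^{-\lambda r}-1+\lambda r)\,\pi(dr),\qquad\lambda\geq0,$$
with $\alpha,\beta\geq0$ and $\int(r\wedge r^2)\,\pi(dr)<\infty$. As in
\cite{DLG05}, our standing hypothesis is that
$$F(\lambda):=\int_\lambda^\infty\frac{dx}{\psi(x)}<\infty,\qquad\lambda>0.$$
Then $F$ is a decreasing bijection of $(0,\infty)$, whose inverse is called $v$.
The $\psi$-L\'evy tree $\t$ is a compact rooted metric space, defined under a
$\sigma$-finite measure $N$ (see Section 2). Its law is the measure $\Theta$
of \cite{DLG05}. The height $|\sigma|$ of a vertex $\sigma$ is its distance to
the root, and we put
$$h(\t)=\max_{\sigma\in\t}|\sigma|,\qquad
\t(E)=\{\sigma\in\t:|\sigma|\in E\},\qquad\t(a)=\t(\{a\}).$$
The symbols $\dimh$, $\dimp$, $\diml$, $\dimu$ stand for the Hausdorff, packing,
lower box and upper box dimensions. The results involve the indices of $\psi$,
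$$\gamma=\liminf_{\lambda\to\infty}\frac{\log\psi(\lambda)}{\log\lambda},\qquad
\eta=\limsup_{\lambda\to\infty}\frac{\log\psi(\lambda)}{\log\lambda},$$
and those of $v$, which may be infinite,
$$\kl=\liminf_{\delta\to0}\frac{\log v(\delta)}{\log(1/\delta)},\qquad
\ku=\limsup_{\delta\to0}\frac{\log v(\delta)}{\log(1/\delta)}.$$

Take a nonempty compact set $E\subset(0,\infty)$ with $\dimh E=\dimu E=:d(E)$.
Theorem \ref{main} states that, $N$ a.e. on $\{h(\t)>\sup E\}$,
$$\dimh\t(E)=\diml\t(E)=d(E)+\kl,\qquad\dimp\t(E)=\dimu\t(E)=d(E)+\ku,$$
and that $\kl=1/(\eta-1)$ and $\ku=1/(\gamma-1)$ if $\gamma>1$. The case
$\gamma>1$ is exactly the theorem of Duquesne and Le Gall. In Section 5.3 of
\cite{DLG05} they ask for the value of $\dimh\t(E)$ when $1=\gamma<\eta$. The
first formula answers this question, and an example will show that the answer
can differ from $d(E)+1/(\eta-1)$.

The difficulty lies in the lower bounds. In \cite{DLG05} these are obtained by
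constructing local time measures on the tree and estimating the mass of a ball
around a typical vertex. The estimate uses a Palm decomposition along the
ancestral line of that vertex, which in turn depends on the time reversal and
the invariant measure of the exploration process. One also needs to know that
local times have no atoms, and one concludes with two density theorems. The
stable tree was treated independently by Haas and Miermont \cite{HM} through
fragmentation processes. Later work gives finer information: see Duquesne
\cite{Du} for the exact packing measure and Balan\c ca \cite{Ba} for results
that are uniform in $E$ in the stable case. Blanc-Renaudie \cite{BR} found the
dimensions of inhomogeneous continuum random trees by stick-breaking, with a
growth condition in the Hausdorff case. The arguments of \cite{Du} and \cite{BR}
also go through density estimates for a measure on the tree.

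We proceed differently. We split $\t(a)$ into nested cells, at scales
proportional to $F(2^n)$, and keep each cell with a fixed probability $p>1/2$.
At these scales the differential equation of the branching process shows at
once that the percolation survives. A union bound then rules out economical
coverings, for the Hausdorff and the packing dimension simultaneously. The only
facts about L\'evy trees that we quote are the basic properties of the height
process in Chapter 1 of the earlier monograph \cite{DLG02}. No result of
\cite{DLG05} is used.

Bounding a dimension from below by percolation is a classical idea, which goes
back to Hawkes \cite{Ha} and Lyons \cite{Ly} for boundaries of trees. Our cells
are the individuals of the reduced trees studied in Chapter 2 of \cite{DLG02}.
The passage from one level to a set of levels is the slicing argument of
Marstrand \cite{Mar}, and a Frostman measure on $E$ already appears in
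\cite{DLG05}. Our upper bounds (Lemma \ref{indices} and Proposition \ref{upper})
are condensed versions of the arguments in \cite{DLG05}. What we believe to be
new is the choice of scales, the resulting proof of the lower bounds, and the
formula for the Hausdorff dimension for general $\psi$.

Section 2 fixes the notation and derives the branching identity on which
everything rests. Section 3 contains the proof of the theorem, followed by the
example.

\section{The L\'evy tree}

\subsection{Trees and subtrees}

Let $g:[0,\infty)\to[0,\infty)$ be continuous, with compact support and
$g(0)=0$. The tree $\t$ coded by $g$ is the compact metric space obtained from
the pseudo-distance
$$d_g(s,s')=g(s)+g(s')-2\min_{[s\wedge s',\,s\vee s']}g$$
by identifying points at distance zero. It is rooted at the class of $0$, so
that the class of $s$ has height $g(s)$. By a measurable function of $\t$ we
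always mean a measurable function of $g$.

For $b>0$, every component $(x_j,y_j)$ of $\{g>b\}$ yields an excursion
$g((x_j+\cdot)\wedge y_j)-b$. The trees $\t^j$ coded by these excursions are the
{\it subtrees above level $b$}. They are isometrically embedded in $\t$, with
heights shifted by $b$, and the subtrees of the $\t^j$ above level $b'$ are the
subtrees of $\t$ above level $b+b'$. The formula for $d_g$ shows that, for $t>0$,
\begin{equation}\label{sep}
\t(b+t)=\bigcup_j\t^j(t),\qquad
{\rm dist}\big(\t^i(t),\t^j(t)\big)\geq2t\quad\hbox{if }i\neq j.
\end{equation}
We write $Z(b,t)$ for the number of nonempty sets in this union, that is, the
number of indices $j$ with $h(\t^j)\geq t$. It is finite because $g$ is
uniformly continuous.

\subsection{The height process and a branching identity}

Let $u_b(\lambda)$ solve $\partial_bu_b(\lambda)=-\psi(u_b(\lambda))$ with
$u_0(\lambda)=\lambda$. Explicitly, $u_b(\lambda)=v(b+F(\lambda))$ for
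$\lambda>0$. Thus $u_b(\lambda)$ decreases with $b$, and it increases to $v(b)$
as $\lambda\uparrow\infty$. Since $\psi$ is increasing, the differential equation
gives
\begin{equation}\label{ode}
\lambda-b\,\psi(\lambda)\leq u_b(\lambda)\leq\lambda.
\end{equation}

Under a probability $\P$, let $H$ be the height process of the spectrally
positive L\'evy process with Laplace exponent $\psi$, stopped when this L\'evy
process hits $-1$. It has continuous paths. Let $L^b$ be its total local time
at level $b>0$, and let $N$ be the excursion measure of the height process.
The L\'evy tree is the tree coded by an excursion under $N$. We need the
following facts from Chapter 1 of \cite{DLG02}.
\begin{description}
\item{(a)} The excursions of $H$ away from $0$ form a Poisson point measure with
intensity $N$.
\item{(b)} Given $L^b$, the excursions of $H$ above $b$ form a Poisson point
measure with intensity $L^bN$, and $\E[e^{-\lambda L^b}]=e^{-u_b(\lambda)}$.
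\item{(c)} $N(h(\t)>b)=v(b)$. As $v$ is continuous, $N(h(\t)\geq b)=v(b)$ too.
\end{description}
Here (a) is It\^o's excursion theory, (b) is the Ray--Knight theorem together
with the excursion decomposition behind it (Theorem 1.4.1 and Proposition 1.3.1
in \cite{DLG02}), and (c) is Corollary 1.4.2 in \cite{DLG02}.

\begin{lemma}\label{branch}
Let $b>0$, and let $\t^j$ be the subtrees of $\t$ above level $b$. If $q$ is a
measurable function with values in $[0,1]$ and $N(q)<\infty$, then
\begin{equation}\label{identity}
N\Big(1-\prod_j\big(1-q(\t^j)\big)\Big)=u_b(N(q)).
\end{equation}
Moreover $N(Z(b,t))\leq v(t)$ for every $t>0$.
\end{lemma}

\proof Let $\Pi$ be the product of $1-q$ over all excursions of $H$ above $b$.
We compute $\E[\Pi]$ twice with the exponential formula. By (a),
$-\log\E[\Pi]$ is the left side of (\ref{identity}). By (b),
$\E[\Pi]=\E[e^{-L^bN(q)}]=e^{-u_b(N(q))}$. This proves (\ref{identity}). For
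$q=x\un_{\{h\geq t\}}$ with $0<x<1$, it gives
$N(1-(1-x)^{Z(b,t)})=u_b(xv(t))\leq xv(t)$. Divide by $x$, let $x\to0$ and use
Fatou's lemma. \cq

\section{Fractal properties of $\t$}

For $S\subset\t$, let $\n(S,r)$ be the least number of open balls of radius $r$
that cover $S$. Then $\diml S$ and $\dimu S$ are the lower and upper limits of
$\log\n(S,r)/\log(1/r)$ as $r\to0$. The packing dimension $\dimp S$ is the
infimum of $\sup_i\dimu S_i$ over all countable coverings $(S_i)$ of $S$, and
\begin{equation}\label{order}
\dimh S\leq\diml S,\qquad\dimp S\leq\dimu S
\end{equation}
(see Chapter 3 of \cite{Fal}).

\begin{theorem}\label{main}
Let $E\subset(0,\infty)$ be compact and nonempty, with $\dimh E=\dimu E=d(E)$.
Then, $N$ a.e. on $\{h(\t)>\sup E\}$,
$$\dimh\t(E)=\diml\t(E)=d(E)+\kl\quad\hbox{and}\quad
\dimp\t(E)=\dimu\t(E)=d(E)+\ku.$$
If $\gamma>1$, then $\kl=1/(\eta-1)$ and $\ku=1/(\gamma-1)$.
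\end{theorem}

\subsection{Indices and covering numbers}

\begin{lemma}\label{indices}
If $\gamma>1$, then $\kl=1/(\eta-1)$ and $\ku=1/(\gamma-1)$.
\end{lemma}

\proof The substitution $\delta=F(\lambda)$ shows that $1/\kl$ and $1/\ku$ are
the upper and lower limits of $-\log F(\lambda)/\log\lambda$ as
$\lambda\to\infty$. It is therefore enough to check that, for large $\lambda$,
$$F(\lambda/2)\geq\frac{\lambda}{2\psi(\lambda)}\qquad\hbox{and}\qquad
F(\lambda)\leq C\,\frac{\lambda\log\lambda}{\psi(\lambda)}.$$
The first bound holds because $\psi$ is increasing. For the second, use
$\gamma>1$ to choose $K>1$ with $F(\lambda^K)=O(1/\lambda)$. This is
$O(\lambda/\psi(\lambda))$, since $\psi(\lambda)=O(\lambda^2)$. By convexity
$\psi(x)/x$ is nondecreasing, so that
$F(\lambda)-F(\lambda^K)\leq(\lambda/\psi(\lambda))\,K\log\lambda$. \cq

\begin{proposition}\label{upper}
If $E\subset[0,\infty)$ is bounded and nonempty, then $N$ a.e.
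$$\diml\t(E)\leq\dimu E+\kl\qquad\hbox{and}\qquad\dimu\t(E)\leq\dimu E+\ku.$$
\end{proposition}

\proof Put $\delta=2^{-n}$, and let $J_n$ be the set of integers $k$ such that
$[k\delta,(k+1)\delta)$ meets $E$. A vertex with height in this interval, for
$k\geq2$, belongs to a subtree above level $(k-1)\delta$ of height at least
$\delta$, and is at distance less than $2\delta$ from the root of that subtree.
One further ball covers the vertices of height less than $2\delta$. Hence
$$\n(\t(E),2\delta)\leq1+Y_n,\qquad\hbox{where}\quad
Y_n=\sum_{k\in J_n,\,k\geq2}Z((k-1)\delta,\delta).$$
Lemma \ref{branch} gives $N(Y_n)\leq|J_n|\,v(2^{-n})$. By Markov's inequality and
the Borel--Cantelli lemma, $N$ a.e. we have $Y_n\leq n^2|J_n|\,v(2^{-n})$ for all
large $n$. The result follows, because $\limsup\log|J_n|/\log2^n=\dimu E$ and
because, by monotonicity, $\kl$, $\ku$ and the box dimensions can be computed
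along the sequence $2^{-n}$. \cq

\subsection{Percolation on level sets}

Fix $\theta\in(0,1)$ and set
$$p=2^{-\theta},\qquad\eps=1-\frac1{2p}\in(0,1),\qquad t_n=\eps F(2^n).$$
The sequence $(t_n)$ decreases to $0$. It is chosen so that
$t_n-t_{n+1}=\eps\int_{2^n}^{2^{n+1}}dx/\psi(x)\leq\eps2^n/\psi(2^n)$. By
(\ref{ode}), this yields the key inequality
\begin{equation}\label{key}
p\,u_{t_n-t_{n+1}}(2^n)\geq p\,(1-\eps)\,2^n=2^{n-1}.
\end{equation}

Consider a fixed tree $\t$, a level $a>t_n$ and an integer $k\geq n$. For
$l\geq n$, the {\it $l$-cells} of $\t(a)$ are the nonempty sets $\t^j(t_l)$, where
$\t^j$ runs over the subtrees above level $a-t_l$. They form a finite partition
of $\t(a)$, which becomes finer as $l$ grows. For each $l$ with $n\leq l<k$, keep
each $l$-cell with probability $p$, all these choices being independent. A vertex
of $\t(a)$ {\it survives} if, for each of these $l$, the $l$-cell containing it is
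kept. Let $Q^a_{n,k}(\t)$ be the probability that some vertex survives.

We have $Q^a_{k,k}=\un_{\{h\geq a\}}$. For $n<k$, the $n$-cells behave
independently, so that
\begin{equation}\label{rec}
Q^a_{n,k}(\t)=1-\prod_j\Big(1-p\,Q^{t_n}_{n+1,k}(\t^j)\Big),
\end{equation}
where the product is over the subtrees above level $a-t_n$. In particular
$Q^a_{n,k}(\t)$ is measurable in $(a,\t)$. As $k\to\infty$ it decreases to a limit
$Q^a_n(\t)\leq\un_{\{h(\t)\geq a\}}$.

\begin{lemma}\label{survival}
If $a>t_n$, then $N(Q^a_n)\geq u_a(2^{n-1})$.
\end{lemma}

\proof Fix $k$. We prove by downward induction on $n\leq k$ that
$$N(Q^a_{n,k})\geq u_{a-t_n}(2^{n-1})\qquad\hbox{for all }a>t_n.$$
For $n=k$, the left side is $v(a)=u_{a-t_k}(v(t_k))$, and
$v(t_k)\geq v(F(2^k))=2^k$. If the claim holds for $n+1$, then (\ref{key}) gives
$N(p\,Q^{t_n}_{n+1,k})\geq2^{n-1}$, and the claim for $n$ follows from (\ref{rec})
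and (\ref{identity}). Finally let $k\to\infty$, using dominated convergence and
$u_{a-t_n}\geq u_a$. \cq

\subsection{Hausdorff and packing dimensions}

Given a positive function $f$ on $(0,\infty)$, call a set {\it $f$-null} if, for
every $\delta>0$, it can be covered by countably many open balls whose radii
satisfy $r_i\leq\delta$ and $\sum f(r_i)\leq\delta$. Countable unions of $f$-null
sets are $f$-null. We keep the notation of the last subsection.

\begin{proposition}\label{lower}
Let $E\subset(0,\infty)$ be compact and nonempty, and let $c=0$ or
$0<c<\dimh E$. Put $f(r)=r^c\,v(r/\eps)^{-\theta}$. Then, $N$ a.e. on
$\{h(\t)>\sup E\}$, the set $\t(E)$ is not $f$-null.
\end{proposition}

\proof There is a probability measure $\nu$ on $E$ such that
$\nu((x-r,x+r))\leq Cr^c$ for all $x$ and all $r>0$. This is trivial if $c=0$, and
is Frostman's lemma otherwise (\cite{Mat}, Theorem 8.8). We only consider
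integers $n$ with $t_n<\inf E$.

Suppose that $\t(E)$ is covered by finitely many open balls $B_i$, with centers
$\sigma_i$ and radii $r_i\leq t_n$. Define $l_i\geq n$ by
$t_{l_i+1}<r_i\leq t_{l_i}$, and run the percolation on $\t(a)$ for some $a\in E$
and $k>\max l_i$. By (\ref{sep}), $B_i$ meets at most one $l$-cell for each
$l=n,\ldots,l_i$. So the probability that $B_i$ contains a surviving vertex is at
most
$$p^{\,l_i+1-n}=p^{-n}\,v(t_{l_i+1}/\eps)^{-\theta}
\leq p^{-n}\,v(r_i/\eps)^{-\theta}.$$
This probability vanishes unless $a\in(|\sigma_i|-r_i,|\sigma_i|+r_i)$. Summing
over $i$ and integrating over $a$, we get
$$\int\nu(da)\,Q^a_n(\t)\leq C\,p^{-n}\sum_if(r_i).$$
Since $\t(E)$ is compact, it follows that if $\t(E)$ is $f$-null and
$h(\t)>\sup E$, then $\t$ belongs to all the events
$$G_n=\Big\{h(\t)>\sup E,\ \int\nu(da)\,Q^a_n(\t)=0\Big\}.$$
The nonnegative function $\int\nu(da)\,(\un_{\{h\geq a\}}-Q^a_n)$ equals $1$ on
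$G_n$. Thus Lemma \ref{survival} gives
$$N(G_n)\leq\int\nu(da)\,\big(v(a)-u_a(2^{n-1})\big),$$
which tends to $0$ by dominated convergence. Hence $N(\bigcap_nG_n)=0$. \cq

\noindent{\bf Proof of Theorem \ref{main}.} In view of (\ref{order}), Lemma
\ref{indices} and Proposition \ref{upper}, only the lower bounds on $\dimh\t(E)$
and $\dimp\t(E)$ remain to be proved. The function $f$ of Proposition \ref{lower}
satisfies
$$\liminf_{r\to0}\frac{\log f(r)}{\log r}=c+\theta\kl,\qquad
\limsup_{r\to0}\frac{\log f(r)}{\log r}=c+\theta\ku.$$
If $\dimh S<s<c+\theta\kl$, then $f(r)\leq r^s$ for all small $r$, so $S$ is
$f$-null. If $\dimu S<c+\theta\ku$, then $\liminf_{r\to0}\n(S,r)f(r)=0$, so $S$ is
again $f$-null. By taking countable unions, the same is true if
$\dimp S<c+\theta\ku$. Proposition \ref{lower} therefore implies that, $N$ a.e. on
$\{h(\t)>\sup E\}$,
$$\dimh\t(E)\geq c+\theta\kl\qquad\hbox{and}\qquad\dimp\t(E)\geq c+\theta\ku.$$
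It remains to let $\theta\to1$ and $c\to\dimh E$ along sequences. \cq

\noindent{\bf Remark.} The choice $E=\{a\}$ gives the dimensions of a level set.
For the whole tree, apply Proposition \ref{upper} to $[0,m]$ and Theorem
\ref{main} to $[1/m,2/m]$, for all integers $m\geq1$. We obtain, $N$ a.e.,
$$\dimh\t=\diml\t=1+\kl,\qquad\dimp\t=\dimu\t=1+\ku.$$
When $\gamma>1$, these numbers are $\eta/(\eta-1)$ and $\gamma/(\gamma-1)$.

\subsection{Further remarks on the case $\gamma=1$}

The bound $F(\lambda/2)\geq\lambda/(2\psi(\lambda))$ holds for every $\psi$, and it
shows that $\ku=\infty$ when $\gamma=1$. So the packing dimension is always
$d(E)+1/(\gamma-1)$, with $1/0=\infty$. The formula $d(E)+1/(\eta-1)$ for the
Hausdorff dimension, however, can fail.

To see this, define $x_{n+1}=\exp(n^{-2}x_n^{1/2})$, with $x_1$ so large that
$x_{n+1}\geq x_n^2$ for all $n$. Take $\alpha=\beta=0$ and
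$\pi=\sum_nx_n^{3/2}\,\delta_{1/x_n}$. We write $\asymp$ for equality up to factors
bounded away from $0$ and $\infty$. Since $e^{-y}-1+y\asymp y\wedge y^2$, we have
for $x_n\leq\lambda\leq x_{n+1}$
$$\frac{\psi(\lambda)}{\lambda}\asymp\sum_mx_m^{1/2}
\Big(1\wedge\frac{\lambda}{x_m}\Big)\asymp x_n^{1/2}+\lambda\,x_{n+1}^{-1/2}.$$
The right side is at most $2\lambda^{1/2}$, and at least $\lambda^{1/2}$ when
$\lambda=x_n$. Hence $\eta=3/2$. It is also at least $x_n^{1/2}$ on the whole
interval, and at most $2x_n^{1/2}$ for $\lambda\leq(x_nx_{n+1})^{1/2}$. Therefore
$$\int_{x_n}^{x_{n+1}}\frac{d\lambda}{\psi(\lambda)}
\asymp x_n^{-1/2}\log x_{n+1}=n^{-2}.$$
So $F$ is finite and $F(\lambda)\asymp1/n$ on $[x_n,x_{n+1}]$. This gives
$-\log F(\lambda)=o(\log\lambda)$, that is, $\kl=\infty$. The corresponding L\'evy
tree has infinite Hausdorff dimension, although $\eta/(\eta-1)=3$.

\end{document}
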